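\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Jcal}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Scal}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\XX}{\mathbb X}
\newcommand{\BB}{\mathbb B}
\newcommand{\Abf}{\mathbf A}
\newcommand{\ii}{\mathbf i}
\newcommand{\ctens}{\mathbin{\widehat\otimes}}
\newcommand{\Db}{\operatorname{D^b_{coh}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Ho}{Ho}

\newtheorem{theorem}{Theorem}[section]
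\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title{The Morita classification of generalized complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antweiler, Cort\'es, Holstein, R\"oser and Witte attach a curved non-commutative Dolbeault algebra and a derived category $\D(\Jcal)$ to each translation invariant generalized complex structure $\Jcal$ on a $2n$-torus. They prove that both depend, up to equivalence, only on the $O(2n,2n;\ZZ)$-orbit of $\Jcal$. We prove the converse for the algebras, with no hypothesis on $\Jcal$: the cohesive Morita classes are exactly the orbits. We also determine all Morita equivalences. For the category alone the converse holds whenever $\D(\Jcal)$ is non-zero and has a classical generator, and a non-zero $\D(\Jcal)$ has one exactly when the doubled torus is an abelian variety. Neither assumption can be dropped. In particular we show that $\D(\Jcal)=0$ for a very general generalized complex or symplectic torus of real dimension at least four.
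\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The derived category of an abelian variety $X$ does not determine $X$. By the work of Orlov \cite{Orlov} and Polishchuk \cite{Pol}, it carries the same information as the product $X\times\widehat X$ with the natural quadratic form on its lattice. These data also make sense for symplectic tori and for non-commutative deformations of complex tori. Mirror symmetry therefore suggests that the result belongs to \emph{generalized complex (GC) geometry}.

Let $V/\Gamma$ be a real torus of dimension $2n$ and put
\[
\VV=V\oplus V^*,\qquad \Lambda=\Gamma\oplus\Gamma^*,\qquad q(w,\xi)=\xi(w).
\]
A translation invariant GC structure is a $q$-orthogonal complex structure $\Jcal$ on $\VV$. We call $(\Lambda,q,\Jcal)$ the \emph{double} of $\Jcal$, and write $\XX=(\VV/\Lambda,\Jcal)$ for the corresponding complex torus, which has complex dimension $2n$. Two doubles are isomorphic precisely when the dimensions agree and the GC structures are conjugate under $O(2n,2n;\ZZ)$.

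A derived category for every such $\Jcal$ was recently constructed by Antweiler, Cort\'es, Holstein, R\"oser and Witte \cite{ACHRW}. After a T-duality along one circle if necessary, they write $\Jcal=e^\beta e^B\Jcal_Ie^{-B}e^{-\beta}$ for a complex structure $I$, a bivector $\beta$ and a two-form $B$. These define a \emph{generalized Dolbeault algebra} $\Abf(I,\beta,B)$, and $\D(\Jcal)$ is its dg-category of cohesive modules. Two such algebras are \emph{cohesive Morita equivalent} if there is an invertible cohesive bimodule between them. By constructing such bimodules they obtain their main result.

\begin{theorem*}[{\cite[\S7]{ACHRW}}]
Up to $A_\infty$-quasi-equivalence, $\D(\Jcal)$ is independent of all choices and depends only on the $O(2n,2n;\ZZ)$-orbit of $\Jcal$.
\end{theorem*}

This leaves open whether the construction separates different orbits, and how far the equivalences are from being unique. We answer both questions for all GC tori.

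\begin{namedtheorem}[Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $A$ and $A'$ be generalized Dolbeault algebras of translation invariant GC structures $\Jcal$ and $\Jcal'$. Then $A$ and $A'$ are cohesive Morita equivalent if and only if the doubles of $\Jcal$ and $\Jcal'$ are isomorphic.

More precisely, each invertible bimodule induces an isomorphism of doubles, and the invertible bimodules inducing any given isomorphism form a torsor under $\XX\times\ZZ$. In particular the group $\DPic(A)$ of invertible $A$-bimodules fits into an exact sequence
\[
0\to \XX\times\ZZ\to\DPic(A)\to\{g\in O(2n,2n;\ZZ): g\Jcal=\Jcal g\}\to1 .
\]
\end{namedtheorem}

One may ask for the same statement with arbitrary quasi-equivalences in place of bimodules. This holds under a finiteness assumption on just one of the two categories.

\begin{namedtheorem}[Theorems \ref{thm:generator} and \ref{thm:abstract}]
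Suppose that $\D(\Jcal)\neq0$. Then $\D(\Jcal)$ has a classical generator if and only if $\XX$ is an abelian variety. In that case $\D(\Jcal)$ is smooth and proper, and for arbitrary $\Jcal'$ every $A_\infty$-quasi-equivalence $\D(\Jcal')\to\D(\Jcal)$ comes from a unique invertible cohesive bimodule. Hence $\D(\Jcal')\simeq\D(\Jcal)$ if and only if the doubles are isomorphic.
\end{namedtheorem}

Without a generator the last statement fails, see Example \ref{ex:points}. In fact the category usually carries no information at all.

\begin{namedtheorem}[Theorem \ref{thm:vanishing} and Corollary \ref{cor:vanishing}]
Let $n\geq2$. If $\XX$ has no non-zero rational $(p,p)$-class with $0<p<2n$, then $\D(\Jcal)=0$. This applies to a very general GC structure, and to the GC structure of a very general symplectic form.
\end{namedtheorem}

For very general symplectic tori this confirms an expectation stated in \cite[\S8.1]{ACHRW}. It also shows that a classification valid for every $\Jcal$ has to be phrased in terms of bimodules. Two questions remain outside this paper: we do not classify the non-zero categories without a generator, and we do not decide for which $\Jcal$ with $\XX$ algebraic the category is non-zero.

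The proofs rest on two observations. First, $\VV$ acts on cohesive modules by translations and changes of connection. An infinitesimal symmetry of a module integrates to an actual symmetry, and a spectral argument shows that a lattice vector which is an infinitesimal symmetry of a non-zero module is isotropic. This is how an equivalence detects $q$. Second, although $A$ usually has no commutative model, $A\ctens A^{op}$ always has one: its cohesive modules are twisted sheaves on $\XX$. Sheaf theory on $\XX$ then controls the invertible bimodules. It also controls the modules $E$, through the bimodules $E\boxtimes E^\vee$.

\subsection{Relation to other work}
We use the kernel calculus and the non-commutative Fourier--Mukai duality of Antweiler and Block \cite{AB}, who also propose studying these algebras up to equivalences given by kernels. The implication from conjugacy to Morita equivalence is due to \cite{ACHRW}. Section \ref{sec:realize} follows their argument and records which isometry each step induces.

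For abelian varieties, the classification and the exact sequence are due to Orlov \cite{Orlov} and Polishchuk \cite{Pol}. The extension of the classification to $B$-fields was conjectured by Kapustin and Orlov \cite{KO}, and proved for twisted abelian varieties by Li, Lu and Tang \cite{LLT}; see also Lane \cite{Lane}. The device of turning kernels into sheaves on $X\times\widehat X$ is Orlov's. Our use of stabilizers goes back to Mukai \cite{Mukai} and Rouquier \cite{Rouquier}. The cited classifications start from a commutative variety. For $n\geq2$, a very general GC structure is not conjugate to any twisted complex torus, algebraic or not, because its $\XX$ has no non-trivial proper subtorus (see the proof of Corollary \ref{cor:vanishing}).

Smooth non-commutative tori have a parallel theory, due to Rieffel--Schwarz \cite{RS}, Schwarz \cite{Schwarz} and Elliott--Li \cite{EL}. Its bimodules are ordinary modules, and in \cite{Schwarz} they are assumed to carry constant curvature connections. Ours are arbitrary cohesive complexes.

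Theorem \ref{thm:generator} is an analogue of the algebraization theorem of To\"en and Vaqui\'e \cite{TV}. Theorem \ref{thm:vanishing} uses the description of sheaves on generic complex tori by Verbitsky \cite{Verbitsky} and Meinhardt \cite{Meinhardt}. That categories of sheaves can forget a non-algebraic complex structure was already shown in \cite{Verbitsky}.

\subsection{Organization of the paper}
Section \ref{sec:review} states the results we use from \cite{ACHRW} and \cite{AB}. Section \ref{sec:twist} studies the action of $\VV$ on modules. In Section \ref{sec:realize} we lift isomorphisms of doubles to bimodules, and in Section \ref{sec:class} we prove the classification. Section \ref{sec:gen} treats categories with a generator, and Section \ref{sec:vanish} treats very general tori.

\subsection{Conventions}
All GC structures are translation invariant, and all categories and functors are $\CC$-linear. Two-forms and bivectors are viewed as maps by $Bv=B(v,-)$ and $\beta\xi=\beta(\xi,-)$. Commutators are graded. We write $\Ext^i$ for the cohomology of a morphism complex, and $\langle G\rangle$ for the thick subcategory generated by $G$. The object $G$ is a \emph{classical generator} if $\langle G\rangle$ is the whole category. \emph{Very general} means outside a countable union of nowhere dense real-analytic subsets.

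\section{Review of generalized Dolbeault algebras}\label{sec:review}
This section fixes notation and collects the known results on which the rest of the paper depends.

\subsection{Presentations}
Put $e^B(w,\xi)=(w,\xi+Bw)$, $e^\beta(w,\xi)=(w+\beta\xi,\xi)$ and $\Jcal_I=I\oplus(-I^*)$. A \emph{presentation} of $\Jcal$ is a real triple $(I,\beta,B)$ with
\[
\Jcal=e^\beta e^B\Jcal_Ie^{-B}e^{-\beta}.
\]
A GC structure preserves $V^*$ if and only if it has the form $e^B\Jcal_Ie^{-B}$. Thus $\beta$ occurs in a presentation exactly when $e^\beta V^*$ is $\Jcal$-invariant.

Presentations exist if and only if $\Jcal$ has \emph{even cotype} \cite[\S2.2]{ACHRW}. The parity of the cotype records which of the two families of maximal isotropic subspaces of $\VV_\CC$ contains the $\ii$-eigenspace of $\Jcal$. Hence conjugation by $g\in O(\VV)$ preserves it exactly when $\det g=1$. In odd cotype one first applies T-duality along a circle. This does not change the isomorphism class of the double, so in all proofs we may assume that the cotype is even.

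The algebra $A=\Abf(I,\beta,B)$ consists of the rapidly decreasing series $\sum_{\gamma\in\Gamma^*}a_\gamma u_\gamma$ with coefficients in $\bigwedge^\bullet(V^*)^{0,1}$. The coefficients are graded central,
\[
u_\gamma u_{\gamma'}=e^{\pi\ii\beta(\gamma,\gamma')}u_{\gamma+\gamma'},\qquad \bar\partial u_\gamma=2\pi\ii\,\gamma^{0,1}u_\gamma,
\]
and the curvature is $2\pi\ii B^{0,2}$. A \emph{cohesive module} is a finitely generated projective graded left $A$-module $E$ with an operator $D$ of degree one that satisfies the Leibniz rule and $D^2=2\pi\ii B^{0,2}$. These form the dg-category $\Pcal_A=\D(\Jcal)$. Its homotopy category is triangulated. It is also idempotent complete, being the category of compact objects in the twisted derived category \cite[\S4]{ACHRW}.

The completed tensor product of two generalized Dolbeault algebras is the algebra of the product torus, and the torus of dimension zero gives $\CC$. The opposite algebra $A^{op}=\Abf(I,-\beta,-B)$ belongs to the GC structure $s\Jcal s$, where $s(w,\xi)=(w,-\xi)$.

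If $\beta=0$ and $X=(V/\Gamma,I)$, there is an equivalence
\begin{equation}\label{eq:block}
\Ho\Pcal_A\simeq\Db(X,\alpha),\qquad \alpha=\exp(2\pi\ii B^{0,2})\in H^2(X,\Ocal_X^*),
\end{equation}
see \cite{Block} and \cite[\S5.3]{ACHRW}. On an open set where $B^{0,2}=\bar\partial\theta$, it sends $E$ to its sheaf of sections with differential $D-2\pi\ii\theta$. It is therefore compatible with translations and with tensoring by vector bundles.

\subsection{Kernels}
For generalized Dolbeault algebras $A,A'$ put $\K(A,A')=\Ho\Pcal_{A\ctens A'^{op}}$. We call its objects \emph{kernels}.

\begin{theorem}[{\cite[Theorem 2.5.3, Lemmas 4.1.1 and 4.1.2]{AB}}]\label{thm:AB}
Let $A,A',A''$ be generalized Dolbeault algebras.
\begin{enumerate}
\item Every morphism complex in $\Pcal_A$ is continuously homotopy equivalent to its cohomology, which has finite total dimension.
\item For $P\in\K(A,A')$ and $Q\in\K(A',A'')$, the bimodule $P\ctens_{A'}Q$ is continuously homotopy equivalent to a kernel $P\circ Q\in\K(A,A'')$.
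\item The algebra $A$ is twist-smooth. Thus the diagonal bimodule has a cohesive resolution $\Delta_A\to A$, which makes $\Delta=\Delta_A$ the unit for the composition $\circ$.
\end{enumerate}
\end{theorem}

Composition is associative and exact in each variable. A cohesive Morita equivalence is a kernel that is invertible for $\circ$.

We have $\K(A,\CC)=\Ho\Pcal_A$, and $E\mapsto E^\vee=\Hom_A(E,A)$ is an anti-equivalence from this category to $\K(\CC,A)$. The composition $E^\vee\circ F$ is the complex $\Hom^\bullet(E,F)$, while $F\circ E^\vee$ is the exterior product $F\boxtimes E^\vee$. By (1), the K\"unneth formula holds for morphisms between exterior products.

\subsection{Poincar\'e bimodules}
Let $\varphi\colon V\oplus V^*\to V^*\oplus V$ exchange the summands.

\begin{theorem}[{\cite[Theorem 4.3.11]{AB}, \cite[\S6]{ACHRW}}]\label{thm:poincare}
Let $(I,\beta,B)$ and $(\tilde I,\tilde\beta,\tilde B)$ be presentations of $\Jcal$ and $\varphi\Jcal\varphi^{-1}$, with algebras $A$ and $\tilde A$. Suppose that $1-\tilde\beta\beta$ is invertible. Then
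\[
\sigma=\begin{pmatrix}\beta&-1\\1&-\tilde\beta\end{pmatrix}\colon V^*\oplus V\to V\oplus V^*
\]
is invertible. Its Heisenberg module is a finitely generated projective $(A\ctens\tilde A^{op})^0$-module with a connection satisfying $[\nabla_v,\nabla_{v'}]=2\pi\ii F(v,v')$, where $F=-\sigma^{-1}$. The $(0,\bullet)$-forms with values in this module, with $D=\nabla^{0,1}$, form an invertible kernel in $\K(A,\tilde A)$.
\end{theorem}

\section{Twisting cohesive modules}\label{sec:twist}
In this section we let $\VV$ act on $\Pcal_A$, for $A=\Abf(I,\beta,B)$, and show how $\Lambda$, $\Jcal$ and $q$ appear in the action.

\subsection{The action}
For $v\in V$ let $\tau_v$ be the automorphism of $A$ that fixes constant forms and sends $u_\gamma$ to $e^{2\pi\ii\gamma(v)}u_\gamma$. Let $\partial_v$ be the derivation generating $\tau_{tv}$.

\begin{definition}
Let $x\in\VV$ and write $x=e^\beta(v,\xi)$. The \emph{twist} ${}_xE$ of a cohesive module $(E,D)$ is the space $E$ with the action $a\cdot e=\tau_v(a)e$ and the differential $D+2\pi\ii\xi^{0,1}$.
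\end{definition}

Since $\xi^{0,1}$ is closed, graded central and $\tau$-invariant, this defines an action of the group $\VV$ on $\Pcal_A$. Suppose that $x=(\mu,\gamma)\in\Lambda$, so that $v=\mu-\beta\gamma$ and $\xi=\gamma$. Conjugation by $u_\gamma$ is $\tau_{\beta\gamma}=\tau_v^{-1}$, and $Du_\gamma=u_\gamma(D+2\pi\ii\gamma^{0,1})$. Thus multiplication by $u_\gamma$ is a closed isomorphism
\begin{equation}\label{eq:inner}
u_\gamma\colon {}_xE\to E .
\end{equation}

\subsection{Infinitesimal symmetries}
For a graded derivation $\delta$ of $A$, a \emph{$\delta$-connection} on $E$ is an operator $\nabla$ of the same degree with $[\nabla,a]=\delta(a)$ for all $a\in A$. One exists because $E$ is projective, and any two differ by an $A$-linear map.

Let $x=e^\beta(v,\xi)\in\VV_\CC$ and choose a $\partial_v$-connection $\nabla$. The operator $[D,\nabla]$ is $A$-linear because $[\bar\partial,\partial_v]=0$, and it is closed because $\partial_vB^{0,2}=0$. Hence
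\[
\kappa_E(x)=\text{the class of }\ [D,\nabla]+2\pi\ii\xi^{0,1}
\]
defines a $\CC$-linear map $\kappa_E\colon\VV_\CC\to\Ext^1(E,E)$ that is independent of choices.

\begin{lemma}\label{lem:linear}
We have $\kappa_E(\Jcal x)=\ii\kappa_E(x)$.
\end{lemma}
\begin{proof}
We must show that $\kappa_E$ vanishes on the $(-\ii)$-eigenspace $e^\beta e^B(V^{0,1}\oplus(V^*)^{1,0})$. This is clear on the second summand. For $v\in V^{0,1}$ let $\iota_v$ be contraction with $v$, and choose an $\iota_v$-connection $h$. Since $[\bar\partial,\iota_v]=\partial_v$, the operator $\nabla=[D,h]$ is a $\partial_v$-connection. It satisfies
\[
[D,\nabla]=[D^2,h]=-2\pi\ii\,\iota_vB^{0,2}=-2\pi\ii(Bv)^{0,1}.
\]
Therefore $\kappa_E(e^\beta(v,Bv))=0$.
\end{proof}

\begin{proposition}\label{prop:flow}
Let $x\in\VV$ satisfy $\kappa_E(x)=0$.
\begin{enumerate}
\item We have ${}_{tx}E\cong E$ for all $t\in\RR$.
\item If $x\in\Lambda$ and $E\neq0$ in $\Ho\Pcal_A$, then $q(x)=0$.
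\end{enumerate}
\end{proposition}
\begin{proof}
Write $x=e^\beta(v,\xi)$. After adding an $A$-linear map to $\nabla$, we may assume that $[\nabla,D]=2\pi\ii\xi^{0,1}$.

We first exponentiate $\nabla$. Choose $E'$ such that $E\oplus E'$ is a finite free graded module, and extend $\nabla$ by any $\partial_v$-connection on $E'$. On the free module, $\nabla=\partial_v+m$ with $m$ an $A$-linear map. For each of the norms $\sum_\gamma(1+|\gamma|)^k|a_\gamma|$, the group $\tau_{tv}$ is isometric and $m$ is bounded. The Dyson series of this bounded perturbation therefore converges in every norm. It gives a one-parameter group $\phi_t$ with $\frac d{dt}\phi_te=\nabla\phi_te=\phi_t\nabla e$. The group preserves $E$, because $\nabla$ commutes with the projection onto $E$. Differentiating $\phi_t\tau_{-tv}(a)\phi_{-t}$ and $\phi_tD\phi_{-t}$ gives
\begin{equation}\label{eq:flow}
\phi_t\,a\,\phi_{-t}=\tau_{tv}(a),\qquad \phi_tD\phi_{-t}=D+2\pi\ii t\xi^{0,1}.
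\end{equation}
Thus $\phi_t\colon E\to{}_{tx}E$ is a closed isomorphism, which proves (1).

Now let $x=(\mu,\gamma)\in\Lambda$. By \eqref{eq:inner}, $c=u_\gamma\phi_1$ is a closed $A$-linear automorphism of $E$. By \eqref{eq:flow}, conjugation by $\phi_t$ is an automorphism of the dg-algebra $\End^\bullet_A(E)$, since $\xi^{0,1}$ commutes with $A$-linear maps. We have $\gamma(v)=\gamma(\mu-\beta\gamma)=q(x)$, so
\[
\phi_t\,c\,\phi_{-t}=\tau_{tv}(u_\gamma)\phi_1=e^{2\pi\ii tq(x)}c .
\]
The algebra $\Ext^0(E,E)$ is non-zero and finite-dimensional. The spectrum of $c$ in it is therefore a finite non-empty subset of $\CC^*$. It is invariant under multiplication by $e^{2\pi\ii tq(x)}$ for all real $t$, which forces $q(x)=0$.
\end{proof}

\subsection{Twists of kernels}
For $P\in\K(A,A')$ and $(x,y)\in\VV\oplus\VV'$, let ${}_xP_y$ be the twist of $P$ by $(x,sy)$. A subscript equal to zero is omitted. In the coordinates $(x,y)$, the double of $A\ctens A'^{op}$ is
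\begin{equation}\label{eq:product}
\bigl(\Lambda\oplus\Lambda',\ q(x)-q'(y),\ \Jcal\oplus\Jcal'\bigr).
\end{equation}

\begin{definition}
A kernel $P\in\K(A,A')$ \emph{covers} a linear map $g\colon\VV'\to\VV$ if ${}_{gy}P_y\cong P$ for all $y\in\VV'$.
\end{definition}

\begin{lemma}\label{lem:cover}
We have ${}_xP_y\circ{}_yQ_z\cong{}_x(P\circ Q)_z$, and $\Delta$ covers the identity. If $P$ covers $g$, then:
\begin{enumerate}
\item $P\circ{}_yQ\cong{}_{gy}(P\circ Q)$ for every $Q$;
\item if $Q$ covers $g'$, then $P\circ Q$ covers $gg'$;
\item if $P$ and $g$ are invertible, then $P^{-1}$ covers $g^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $y=e^{\beta'}(v,\xi)$, then $sy=e^{-\beta'}(v,-\xi)$. So both actions of $A'$ in ${}_xP_y\ctens_{A'}{}_yQ_z$ are twisted by $\tau_v$, which does not change the tensor product. The two terms $\mp2\pi\ii\xi^{0,1}$ in the differential cancel. This proves the first formula. It gives
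\[
{}_x\Delta_x\cong{}_x\Delta_x\circ{}_x({}_{-x}\Delta)\cong{}_x(\Delta\circ{}_{-x}\Delta)\cong\Delta .
\]
Statements (1) and (2) follow from the first formula on replacing $P$ and $Q$ by isomorphic twists. For (3), note that ${}_y(P^{-1})_{gy}\circ P\cong{}_y(P^{-1})_{gy}\circ{}_{gy}P_y\cong{}_y\Delta_y\cong\Delta$.
\end{proof}

\section{Kernels from isometries}\label{sec:realize}
We now refine the invariance theorem of \cite{ACHRW} by identifying the map that each equivalence covers.

\begin{proposition}\label{prop:realize}
Let $A$ and $A'$ be the algebras of any presentations of $\Jcal$ and $\Jcal'$. Every isomorphism $g\colon(\Lambda',q',\Jcal')\to(\Lambda,q,\Jcal)$ is covered by an invertible kernel in $\K(A,A')$.
\end{proposition}
\begin{proof}
\emph{Step 1: isomorphisms of algebras.} For an isomorphism $f\colon A'\to A$, let $\Delta_f$ be $\Delta_A$ with $A'$ acting on the right through $f$. This kernel is invertible. If $f$ carries the twist by $y$ to the twist by $gy$, then $\Delta_f$ covers $g$ by Lemma \ref{lem:cover}.

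This applies to $g=p\oplus(p^*)^{-1}$ for a lattice isomorphism $p\colon\Gamma'\to\Gamma$, with the presentation transported along $p$. It also applies to $g=e^N$ for $N\in\bigwedge^2\Gamma$, using
\[
\Abf(I,\beta,B)\to\Abf(I,\beta+N,B),\qquad u_\gamma\mapsto(-1)^{\sum_{i<j}N_{ij}\gamma_i\gamma_j}u_\gamma .
\]
Indeed this isomorphism commutes with all $\tau_v$ and fixes constant forms, and $e^{-\beta-N}e^Ny=e^{-\beta}y$.

\emph{Step 2: the Poincar\'e kernel.} Let $P$ be the kernel of Theorem \ref{thm:poincare}. Its connection satisfies $[D,\nabla_v]=-2\pi\ii(Fv)^{0,1}$ for $v\in V\oplus V^*$. The bivector of $A\ctens\tilde A^{op}$ is $\sigma_0=\beta\oplus(-\tilde\beta)$. Thus $\kappa_P$ vanishes on the vectors
\[
e^{\sigma_0}(v,Fv)=((\sigma_0-\sigma)\zeta,\zeta),\qquad\zeta=Fv .
\]
For $\zeta=(\xi,w)$ we have $(\sigma_0-\sigma)\zeta=(w,-\xi)$. The components of the displayed vector for the two tori are therefore $x=(w,\xi)$ and $(-\xi,w)=s(-\varphi x)$. By Proposition \ref{prop:flow}(1), $P$ covers $-\varphi^{-1}$.

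\emph{Step 3: change of presentation.} Take two presentations of $\Jcal$, with bivectors $\beta_1$ and $\beta_2$. The form $q$ is Hermitian of signature $(n,n)$ on $(\VV,\Jcal)$. Hence the $\Jcal$-invariant maximal isotropic subspaces $W\subset\VV$ form a connected real-analytic manifold, isomorphic to $U(n)$. Consider the three conditions that $W$ be transverse to $e^{\beta_1}V^*$, to $e^{\beta_2}V^*$ and to $V^*$. Each fails on a real-analytic subset. The first two can be satisfied because $e^{\beta_i}V^*$ is itself invariant. The third can be satisfied because $\det\varphi=1$, so that $\varphi\Jcal\varphi^{-1}$ has a presentation.

Some $W$ therefore satisfies all three conditions. It is the graph of a bivector $\tilde\beta\colon V\to V^*$ occurring in a presentation of $\varphi\Jcal\varphi^{-1}$, and both maps $1-\tilde\beta\beta_i$ are invertible. Let $P_1,P_2$ be the two Poincar\'e kernels. Then $P_1\circ P_2^{-1}$ is an invertible kernel between the given presentations, and it covers the identity.

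\emph{Step 4.} Choose bases of $\Gamma$ and $\Gamma'$. Both cotypes are even, so $g\in SO(2n,2n;\ZZ)$. This group is generated by the elements of Step 1 and $\varphi$ \cite[\S7.2]{ACHRW}, and $-1$ is among the former. Write $g$ as a word in these generators. All intermediate GC structures have even cotype. By Steps 1--3, each letter is covered by an invertible kernel between suitable presentations, and we can pass between any two presentations by a kernel covering the identity. The composition covers $g$.
\end{proof}

\section{The classification}\label{sec:class}
In this section we describe $\K(A,A)$ in terms of twisted sheaves on $\XX$, and use the description to find all invertible kernels.

\subsection{Kernels as twisted sheaves}
Define a two-form on $\VV$ by
\[
\BB((w,\xi),(a,\eta))=\tfrac12(\xi(a)-\eta(w)).
\]
Let $C=\Abf(\Jcal,0,\BB)$ be the resulting commutative curved Dolbeault algebra of $\XX$, and let $\alpha$ be its gerbe.

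\begin{proposition}\label{prop:model}
The algebras $A\ctens A^{op}$ and $C$ are cohesive Morita equivalent. The equivalence $\Psi\colon\K(A,A)\to\Db(\XX,\alpha)$ can be chosen with the following properties.
\begin{enumerate}
\item $\Psi({}_xP_y)$ is obtained from $\Psi(P)$ by translating by $x-y$ and tensoring with a line bundle $L_{x,y}\in\Pic^0(\XX)$.
\item Every element of $\Pic^0(\XX)$ has the form $L_{x,x}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $x=(w,\xi)$ and $y=(w',\xi')$ put
\[
h(x,y)=(x-y,\ell)\in\VV\oplus\VV^*,\qquad \ell(a,\eta)=\xi(a)+\eta(w').
\]
This maps $\Lambda\oplus\Lambda$ bijectively to $\Lambda\oplus\Lambda^*$, and $\ell(x-y)=q(x)-q(y)$. It sends the diagonal onto $\VV^*$, and it sends $(x/2,-x/2)$ to $(x,\BB x)$. Therefore $e^{-\BB}h$ carries $\Jcal\oplus\Jcal$ to $\Jcal\oplus(-\Jcal^*)$. By \eqref{eq:product}, $h$ is an isomorphism from the double of $A\ctens A^{op}$ to that of $C$.

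Proposition \ref{prop:realize} gives an invertible kernel covering $h$. Let $\Psi$ be composition with this kernel, followed by \eqref{eq:block}. Over $C$, the twist by $(z,\ell)$ translates by $z$ and tensors with the line bundle whose Dolbeault operator is $\bar\partial+2\pi\ii\ell^{0,1}$. Both properties now follow from Lemma \ref{lem:cover}(1).
\end{proof}

We use twice that a holomorphic section of a flat unitary bundle on a compact complex manifold is parallel. This is the maximum principle applied to its squared norm.

\begin{lemma}\label{lem:bundle}
There is an $\alpha$-twisted vector bundle $\Scal$ on $\XX$ with $\End(\Scal)=\CC$.
\end{lemma}
\begin{proof}
The form $[2]^*\BB=4\BB$ is integral, so there is a unitary line bundle with curvature $2\pi\ii[2]^*\BB$. Its direct image under $[2]$ has curvature $2\pi\ii\BB\cdot\mathrm{id}$. An irreducible summand of this connection defines a twisted bundle $\Scal$. Its endomorphism bundle is flat and unitary, and the parallel sections are scalars.
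\end{proof}

\begin{lemma}\label{lem:finite}
Let $0\neq\Gcal\in\Db(\XX,\alpha)$ satisfy $\Gcal\otimes L\cong\Gcal$ for all $L\in\Pic^0(\XX)$. Then $\Gcal$ has finite support. Moreover there is a morphism $f\colon\Gcal\to\Gcal[j]$, with $j\leq0$, that is non-zero on cohomology sheaves and factors through a shifted skyscraper sheaf.
\end{lemma}
\begin{proof}
Let $\Hcal$ be a cohomology sheaf of $\Gcal$, and let $p\colon Z\to\XX$ be a resolution of an irreducible component of its support. Then $p^*\Hcal$ has rank $r>0$. Taking determinants in $p^*\Hcal\otimes p^*L\cong p^*\Hcal$ shows that $p^*L^r$ is trivial. As $\Pic^0(\XX)$ is divisible, every flat unitary line bundle on $\XX$ becomes holomorphically trivial on $Z$, and so has trivial monodromy there. Thus $\pi_1(Z)\to\Lambda$ is zero. The map $p$ lifts to $\VV$ and is therefore constant.

Now take the summand $\Gcal_z$ supported at one point $z$ of the support. Let $a\leq b$ be the lowest and highest degrees of its cohomology. Choose a surjection $\Hcal^b(\Gcal_z)\to\Ocal_z$ and an injection $\Ocal_z\to\Hcal^a(\Gcal_z)$. The composite
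\[
\Gcal\to\Hcal^b(\Gcal_z)[-b]\to\Ocal_z[-b]\to\Hcal^a(\Gcal_z)[-b]\to\Gcal[a-b]
\]
is the required morphism.
\end{proof}

\begin{proposition}\label{prop:unit}
After composing $\Psi$ with a shift and a translation, we have $\Psi({}_x\Delta)\cong\Ocal_x$ for all $x$. In particular $\Ext^\bullet(\Delta,\Delta)\cong\bigwedge^\bullet\CC^{2n}$, and ${}_x\Delta[k]\cong\Delta$ if and only if $x\in\Lambda$ and $k=0$.
\end{proposition}
\begin{proof}
The object $\Gcal=\Psi(\Delta)$ is non-zero because $\K(A,A)\neq0$. Since $\Delta$ covers the identity, Lemma \ref{lem:finite} applies and gives $f\colon\Gcal\to\Gcal[j]$.

A morphism $\Delta\to\Delta[j]$ acts on every kernel $P\cong\Delta\circ P$, naturally in $P$ and compatibly with shifts. So $f$ is the value at $\Gcal$ of such a natural transformation $\eta\colon\mathrm{id}\to[j]$ on $\Db(\XX,\alpha)$. On the shifts of $\Scal$, the transformation $\eta$ vanishes if $j<0$, and is a single scalar $c$ if $j=0$.

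Because $\Gcal$ has finite support, the maps $\Scal[-i]\to\Gcal$ generate $\Hcal^i(\Gcal)$. By naturality, $f$ acts on all cohomology sheaves by zero if $j<0$, and by $c$ if $j=0$. Hence $j=0$ and $c\neq0$, so $f$ is invertible. It follows that $\Gcal$ is a summand of a shifted skyscraper, and so is one. Proposition \ref{prop:model}(1) gives the rest.
\end{proof}

We use this normalization of $\Psi$ from now on.

\subsection{Invertible kernels}
\begin{theorem}\label{thm:main}
Let $A$ and $A'$ be generalized Dolbeault algebras.
\begin{enumerate}
\item Every invertible $P\in\K(A,A')$ covers a unique linear map $g_P$. This map is an isomorphism of doubles, and $g_{P\circ Q}=g_Pg_Q$.
\item Every isomorphism of doubles has the form $g_P$.
\item Invertible kernels $P,Q\in\K(A,A')$ satisfy $g_P=g_Q$ if and only if $Q\cong{}_xP[k]$ for some $(x,k)\in\XX\times\ZZ$. This pair is unique.
\end{enumerate}
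\end{theorem}
\begin{proof}
(1) Composing with $P^{-1}$ and using Proposition \ref{prop:unit}, together with $\Delta_y\cong{}_{-y}\Delta$, we find
\begin{equation}\label{eq:stab}
{}_xP\cong P\iff x\in\Lambda,\qquad P_y\cong P\iff y\in\Lambda'.
\end{equation}
In the same way $\Ext^1(P,P)$ is isomorphic both to $\Ext^1(\Delta_A,\Delta_A)$ and to $\Ext^1(\Delta_{A'},\Delta_{A'})$. Its real dimension is therefore $\dim\VV=\dim\VV'$.

In the coordinates of \eqref{eq:product}, write $\kappa_P(x,y)=\kappa_1(x)+\kappa_2(y)$ for real $x$ and $y$. If $\kappa_1(x)=0$, then Proposition \ref{prop:flow}(1) and \eqref{eq:stab} give $\RR x\subset\Lambda$, so $x=0$. Thus $\kappa_1$ is bijective, and likewise $\kappa_2$. Put $g=-\kappa_1^{-1}\kappa_2$, so that $\kappa_P(gy,y)=0$.

By Lemma \ref{lem:linear} we have $g\Jcal'=\Jcal g$. By Proposition \ref{prop:flow}(1), $P$ covers $g$. Then $P_y\cong{}_{-gy}P$, and \eqref{eq:stab} shows that $g\Lambda'=\Lambda$. For $y\in\Lambda'$ the vector $(gy,y)$ is thus a lattice vector killed by $\kappa_P$. Proposition \ref{prop:flow}(2) gives $q(gy)=q'(y)$. So $g$ is an isomorphism of doubles.

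If $P$ also covers $g'$, then $(g-g')\VV'\subset\Lambda$ by \eqref{eq:stab}, so $g=g'$. Multiplicativity is Lemma \ref{lem:cover}(2).

(2) This is Proposition \ref{prop:realize}.

(3) Twists and shifts of $P$ are invertible and cover $g_P$. Conversely, if $g_P=g_Q$, then $Q\circ P^{-1}$ covers the identity, so Lemma \ref{lem:finite} applies to $\Gcal=\Psi(Q\circ P^{-1})$. Invertibility gives $\Ext^\bullet(\Gcal,\Gcal)\cong\Ext^\bullet(\Delta,\Delta)$. This vanishes in negative degrees and is $\CC$ in degree zero. The morphism $f$ of the lemma is therefore a non-zero scalar, and $\Gcal\cong\Ocal_x[k]$. Thus $Q\cong{}_x\Delta[k]\circ P\cong{}_xP[k]$. Uniqueness follows from Proposition \ref{prop:unit}.
\end{proof}

\begin{corollary}\label{cor:main}
The generalized Dolbeault algebras of two GC tori, of either cotype, are cohesive Morita equivalent if and only if the tori have the same dimension $2n$ and their GC structures are conjugate under $O(2n,2n;\ZZ)$. The homomorphism $P\mapsto g_P$ from $\DPic(A)$ to the automorphism group of the double is surjective, with kernel $\XX\times\ZZ$. \qed
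\end{corollary}

\section{Categories with a generator}\label{sec:gen}
We next ask when all kernels can be recovered from the category $\D(\Jcal)=\Pcal_A$. Let $\Ical_A\subset\K(A,A)$ be the thick subcategory generated by the kernels $F\circ E^\vee$ with $E,F\in\Pcal_A$. It is stable under all twists ${}_x(-)_y$.

\subsection{Algebraicity}
\begin{theorem}\label{thm:generator}
The following are equivalent.
\begin{enumerate}
\item $\D(\Jcal)$ is non-zero and has a classical generator.
\item $\D(\Jcal)$ is non-zero and $\XX$ is an abelian variety.
\item $\Delta_A\in\Ical_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Let $G$ be a generator and put $\Gcal=\Psi(G\circ G^\vee)$. This object is non-zero by the K\"unneth formula, and $\Psi(\Ical_A)=\langle\Gcal\rangle$. By Proposition \ref{prop:model}, $\langle\Gcal\rangle$ is stable under translations and under tensoring with $\Pic^0(\XX)$. In particular the support of $\Gcal$ is all of $\XX$.

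Consider the abelian category of $\alpha$-twisted coherent sheaves modulo torsion sheaves. It has finite length, because rank is additive and is positive on non-zero objects. Let $\Sigma$ be the set of isomorphism classes of composition factors of the sheaves $\Hcal^i(\Gcal)$ in this category. It is finite and non-empty. The cohomology sheaves of every object of $\langle\Gcal\rangle$ have all their factors in $\Sigma$. Hence $\Pic^0(\XX)$ acts on $\Sigma$, and it acts trivially because it is divisible.

Represent an element of $\Sigma$ by a torsion-free sheaf $M$, of rank $r$. For each $L\in\Pic^0(\XX)$ there are then a subsheaf $M'\subset M$ of rank $r$ and a generically bijective map $M'\to M\otimes L$. The ratio of its determinant to that of the inclusion is a non-zero meromorphic section of $L^r$. By divisibility, every element of $\Pic^0(\XX)$ is the line bundle of a divisor.

Every complex torus has a surjective homomorphism $\pi\colon\XX\to\XX_a$ to an abelian variety, its algebraic reduction, such that all divisors are pulled back along $\pi$ \cite[Chapter 2]{BL}. Thus $\Pic^0(\XX)\subset\pi^*\Pic(\XX_a)$, and the right-hand side is a countable union of cosets of $\pi^*\Pic^0(\XX_a)$. This forces $\dim\XX_a=\dim\XX$. So $\pi$ is an isogeny and $\XX$ is an abelian variety.

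(2)$\Rightarrow$(3). Let $L$ be ample on $\XX$ and put $\mathcal W=\Scal\boxtimes\Scal^\vee$. Every object $\Gcal$ of $\K(C,C)\simeq\Db(\XX\times\XX,\alpha\boxtimes\alpha^{-1})$ is a summand of $(\Gcal\otimes\mathcal W^\vee)\otimes\mathcal W$. The object $\Gcal\otimes\mathcal W^\vee$ is untwisted. Since $\XX\times\XX$ is smooth and projective, it lies in the thick subcategory generated by the powers of $L\boxtimes L$. Hence $C$ satisfies (3). Condition (3) is Morita invariant, so $A\ctens A^{op}$ satisfies it as well.

Consider cohesive modules over $A\ctens A^{op}\ctens A\ctens A^{op}$, and number the factors from $1$ to $4$. Composing with the unit kernel of the first two factors shows that their homotopy category is generated, as a thick subcategory, by the objects $P_{12}\boxtimes Q_{34}$ with $P,Q\in\K(A,A)$.

Choose $E\neq0$ in $\Ho\Pcal_A$. Tensoring with $E$ over the second factor and with $E^\vee$ over the third gives an exact functor to $\K(A,A)$, by Theorem \ref{thm:AB}(2). It acts by
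\[
P_{12}\boxtimes Q_{34}\longmapsto(P\circ E)\circ(E^\vee\circ Q),\qquad
\Delta_{14}\boxtimes\Delta_{32}\longmapsto\Delta\otimes\Ext^\bullet(E,E).
\]
By the first formula it takes values in $\Ical_A$. By the second, $\Delta$ is a summand of one of its values.

(3)$\Rightarrow$(1). The kernel $\Delta$ lies in the thick subcategory generated by finitely many $F_i\circ E_i^\vee$. Composing with an arbitrary module shows that $\bigoplus F_i$ is a classical generator. It is non-zero because $\Delta\neq0$.
\end{proof}

\subsection{Quasi-equivalences}
\begin{theorem}\label{thm:abstract}
Suppose that $A$ satisfies the conditions of Theorem \ref{thm:generator}. Then $\Pcal_A$ is smooth and proper. If $A'$ is any generalized Dolbeault algebra, every $A_\infty$-quasi-equivalence $\Pcal_{A'}\to\Pcal_A$ is induced, up to homotopy, by an invertible kernel that is unique up to isomorphism. In particular, one exists if and only if the doubles are isomorphic.
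\end{theorem}
\begin{proof}
Condition (1) of Theorem \ref{thm:generator} is invariant under quasi-equivalence, so we may assume that $A'$ satisfies it too. Choose generators $G$ and $G'$. Put $R=\End^\bullet(G)^{op}$ and $R'=\End^\bullet(G')^{op}$. For $P\in\K(A,A')$ consider the dg $R$-$R'$-bimodule
\[
\rho(P)=G^\vee\otimes_AP\otimes_{A'}G'=\Hom^\bullet(G\boxtimes G'^\vee,P).
\]
Since $P\cong\Delta_A\circ P$ and $\Delta_A\in\Ical_A$, the object $G\boxtimes G'^\vee$ classically generates $\K(A,A')$. Its endomorphism algebra is given by the K\"unneth formula. As $\K(A,A')$ is idempotent complete, dg Morita theory \cite{Keller} shows that $\rho$ is an equivalence onto the category of perfect $R$-$R'$-bimodules. Likewise $\Pcal_A$ and $\Pcal_{A'}$ are quasi-equivalent to the categories of perfect modules over $R$ and $R'$.

Evaluation $G'\otimes G'^\vee\to A'$ gives a natural map
\[
\rho(P)\otimes^L_{R'}\rho(Q)\to\rho(P\circ Q).
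\]
It is an isomorphism for $P=G\boxtimes G'^\vee$ by the K\"unneth formula, and hence for all $P$. The resolution $\Delta_A\to A$ induces a quasi-isomorphism of bimodules $\rho(\Delta_A)\to R$. Thus $R$ is smooth, and it is proper by Theorem \ref{thm:AB}(1). The same holds for $R'$.

Homotopy classes of quasi-equivalences between the categories of perfect modules correspond to isomorphism classes of invertible $R$-$R'$-bimodules \cite{Toen}. Such a bimodule and its inverse have finite-dimensional cohomology. They are therefore perfect bimodules, because $R$ and $R'$ are smooth. So the invertible bimodules correspond under $\rho$ to the invertible kernels. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

The following example shows that the generator is needed, even for non-zero categories.

\begin{example}\label{ex:points}
Let $X=(V/\Gamma,I)$ have complex dimension $n\geq2$ and no proper analytic subset of positive dimension. For all but countably many $B^{0,2}$, the gerbe $\exp(2\pi\ii B^{0,2})$ has infinite order. A twisted sheaf of rank $r>0$ would trivialize the $r$th power of the gerbe through its determinant. So for these $B$, all twisted coherent sheaves have finite support. The gerbe is locally trivial. Hence $\D(e^B\Jcal_Ie^{-B})$ is the orthogonal sum, over $z\in X$, of the derived dg-categories of $\Ocal_{X,z}$-modules with total cohomology of finite length. This category is non-zero and independent of $B$. But the structures $e^B\Jcal_Ie^{-B}$ meet uncountably many orbits of the countable group $O(2n,2n;\ZZ)$.
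\end{example}

\section{Very general tori}\label{sec:vanish}
In this section we show that $\D(\Jcal)$ usually vanishes. For a very general torus all kernels are built from invertible ones, and we will see that this rules out a non-zero kernel of the form $E\circ E^\vee$.

We need two known facts.
\begin{enumerate}
\item[(a)] Let $Y$ be a complex torus of dimension $d\geq3$ with no non-zero rational $(p,p)$-class for $0<p<d$. Then torsion sheaves on $Y$ have finite support, and every reflexive sheaf is an iterated extension of line bundles in $\Pic^0(Y)$. See \cite{Verbitsky} and \cite[\S2, Proposition 2.5]{Meinhardt}. In particular skyscrapers and $\Pic^0(Y)$ generate $\Db(Y)$.
\item[(b)] Let $\{K_g\}$ be objects of a triangulated category with $\Ext^i(K_g,K_h)=0$ for $i\leq0$, except that $\Ext^0(K_g,K_g)=\CC$. Then their extension closure is the heart of a bounded t-structure on the triangulated subcategory they generate. The heart has finite length, and its simple objects are the $K_g$ \cite[1.3.13--1.3.14]{BBD}. That subcategory is closed under summands, since a triangulated category with a bounded t-structure is idempotent complete \cite{LC}.
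\end{enumerate}

\begin{theorem}\label{thm:vanishing}
Let $n\geq2$, and suppose that $\XX$ has no non-zero rational $(p,p)$-class for $0<p<2n$. Then $\D(\Jcal)=0$.
\end{theorem}
\begin{proof}
The map $-1$ on $V$ preserves $(I,\beta,B)$, so it induces an involution of $A$. Let $\Theta$ be the corresponding kernel, as in Step 1 of Proposition \ref{prop:realize}. It covers $-1$, and $\Theta\circ\Theta\cong\Delta$. By Lemma \ref{lem:cover}, the kernels ${}_x\Delta$ and ${}_x\Theta$ can be indexed as $K_g$, with $g\in\XX\rtimes\{\pm1\}$, so that $K_g\circ K_h\cong K_{gh}$.

\emph{Step 1: $\Gcal=\Psi(\Theta)$ is a shifted vector bundle.} The twist ${}_x(-)_{-x}$ fixes $\Theta$ and sends $\Delta$ to ${}_{2x}\Delta$. Hence $\dim\Ext^i(\Gcal,\Ocal_z)$ is independent of $z$. A local free model of $\Gcal$ that is minimal at one point therefore has zero differential, so the cohomology sheaves $\Hcal^i$ of $\Gcal$ are locally free. Let $a\leq b$ be the lowest and highest degrees in which they are non-zero.

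By (a), the untwisted bundle $(\Hcal^b)^\vee\otimes\Hcal^a$ contains some $L\in\Pic^0(\XX)$. This gives a morphism
\[
\Gcal\otimes L\to\Hcal^b\otimes L[-b]\to\Hcal^a[-b]\to\Gcal[a-b]
\]
that is non-zero on cohomology. On the other hand, Proposition \ref{prop:model} shows that for every $L\in\Pic^0(\XX)$ there is an $x$ with
\begin{equation}\label{eq:theta}
\Gcal\otimes L\cong\Psi({}_x\Theta_x)\cong\Psi({}_{2x}\Theta).
\end{equation}
Since $\Ext^{<0}({}_{2x}\Theta,\Theta)\cong\Ext^{<0}({}_{2x}\Delta,\Delta)=0$, we get $a=b$. Thus $\Gcal=\mathcal V[-a]$ for a twisted vector bundle $\mathcal V$.

\emph{Step 2: the $K_g$ are the simple objects of a bounded t-structure on $\K(A,A)$.} The space $\Ext^\bullet(\Gcal,\Ocal_z)$ lies in degree $-a$, and $\Ext^\bullet(\Ocal_z,\Gcal)$ lies in degree $2n+a$. Composition with $\Theta$ identifies $\Ext^\bullet(\Theta,\Delta)$ with $\Ext^\bullet(\Delta,\Theta)$. So both degrees equal $n$, which is positive. We have $\Ext^\bullet(K_g,K_h)\cong\Ext^\bullet(\Delta,K_{g^{-1}h})$, and distinct skyscrapers are orthogonal. Hence the $K_g$ satisfy the hypothesis of (b).

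Every $\mathcal F\in\Db(\XX,\alpha)$ is a summand of $(\mathcal F\otimes\mathcal V^\vee)\otimes\mathcal V$. By (a) and \eqref{eq:theta}, this object lies in the triangulated subcategory generated by the $\Psi(K_g)$. So the t-structure from (b) is defined on all of $\K(A,A)$.

\emph{Step 3.} Composition takes pairs of simple objects to simple objects. It therefore preserves the heart, and is exact on it in each variable.

Suppose that $E\neq0$ in $\Ho\Pcal_A$, and put $K=E\circ E^\vee\neq0$. Let $M=H^m(K)$ be its highest cohomology object for the t-structure of Step 2, and let $K_h$ be a composition factor of $M$. For every $g$, the object
\[
H^{2m}(K\circ K_g\circ K)\cong M\circ K_g\circ M
\]
has $K_{hgh}$ as a composition factor. But
\[
K\circ K_g\circ K\cong E\circ(E^\vee\circ K_g\circ E)\circ E^\vee
\]
is a finite sum of shifts of $K$. So every $K_{hgh}$ is a composition factor of a cohomology object of $K$. There are only finitely many such factors, whereas $hgh$ runs through the infinite group $\XX\rtimes\{\pm1\}$. This is a contradiction.
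\end{proof}

\begin{corollary}\label{cor:vanishing}
Let $n\geq2$. Then $\D(\Jcal)=0$ for very general $\Jcal$. Also $\D(\Jcal_\omega)=0$ for a very general symplectic form $\omega\in\bigwedge^2V^*$, where $\Jcal_\omega(w,\xi)=(-\omega^{-1}\xi,\omega w)$.
\end{corollary}
\begin{proof}
Fix a non-zero $c\in\bigwedge^{2p}\Lambda^*$ with $0<p<2n$. It has type $(p,p)$ exactly when it is annihilated by $\Jcal\in\mathfrak{so}(\VV)$, and this is a real-analytic condition. There are countably many $c$. It therefore suffices to show that the condition does not hold identically on any connected component of either parameter space. The Lie algebra $\mathfrak{so}(\VV)$ has no invariants in $\bigwedge^{2p}\VV^*$, and it is simple because $n\geq2$. So it is enough to show that the structures in one component generate a non-zero ideal as a Lie algebra.

A component of the space of all GC structures is an orbit of the identity component of $O(\VV)$. Its linear span is thus an ideal.

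A component of the space of symplectic forms is an open cone. By rescaling $\omega$, we see that the span of the $\Jcal_\omega$ contains the summands $\bigwedge^2V$ and $\bigwedge^2V^*$ of
\[
\mathfrak{so}(\VV)=\textstyle\bigwedge^2V\oplus\mathfrak{gl}(V)\oplus\bigwedge^2V^* .
\]
The subalgebra they generate is normalized by all three summands, so it is an ideal.
\end{proof}

\end{document}
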